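\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\epsilon}
\newcommand{\hP}{\widehat\Pi}
\newcommand{\tP}{\widetilde P}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Uniform asymptotics of the killed Bessel process]{Uniform asymptotics of the killed Bessel process and its exit time densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the transition density of the Bessel process of index $\mu>-1$ killed at $1$, up to a relative error $O(\min\{t,1/(\mu\vee1)\}^{1/2})$. The constant is absolute and there is no restriction on the two space variables. The main term is given by one fixed kernel, that of Brownian motion above a parabola. As boundary cases we obtain equally uniform asymptotics of the densities of the exit times from $[0,1)$ and from $(0,1)$, through either endpoint.
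\end{abstract}

\maketitle

\section{Introduction}

The Bessel process of index $\mu$ is the diffusion on $[0,\infty)$ generated by $\frac12\partial_x^2+\frac{2\mu+1}{2x}\partial_x$. For $\mu=n/2-1$ it is the distance of $n$-dimensional Brownian motion from the origin, so a large index corresponds to a high dimension. Let $p^{(\mu)}$ be its transition density and $p_1^{(\mu)}$ the density of the process killed at $1$. The latter is the Fourier--Bessel heat kernel. The ratio $p_1^{(\mu)}/p^{(\mu)}$ gives the law of the maximum of a Bessel bridge, and the boundary behaviour of $p_1^{(\mu)}$ gives the laws of the exit times.

Kent \cite{K} expanded the density $q_1^{(\mu)}(t,x)$ of the hitting time of $1$ from $x<1$ into an eigenfunction series. Ma{\l}ecki, Serafin and \.Z\'orawik \cite{MSZ} found sharp two-sided bounds for $p_1^{(\mu)}$. From these Serafin \cite{S} deduced that $q_1^{(\mu)}(t,x)$ is comparable with
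$$\frac{(1-x)(1+t)^{\mu+2}}{(x+t)^{\mu+1/2}\,t^{3/2}}\exp\Big(-\frac{(1-x)^2}{2t}-\frac12j_{\mu,1}^2t\Big),$$
where $j_{\mu,1}$ is the first positive zero of $J_\mu$. He proved analogous bounds for the exit from $(0,1)$, and found asymptotics as $t\to0$ in several ranges of $x$. Chiarini and Powell \cite{CP} studied $p_1^{(\mu)}/p^{(\mu)}$ when one point approaches the boundary. In all these estimates the constants depend on $\mu$ in an unspecified way. Bounds with universal constants for moments and tails of the hitting time are due to Bednorz and {\L}ochowski \cite{BL}. The limit law of the maximum of the standard Bessel bridge in high dimension is given in \cite{PY}. For starting points $x>1$ we refer to \cite{BMR,HM,U}.

Our aim is to replace the estimates of \cite{S} by asymptotic equalities which are uniform in every parameter, and to do so for the whole kernel $p_1^{(\mu)}$. Let $p_*^{(\mu)}$ be the first term of its eigenfunction series. Theorem \ref{thm:main} states that for all $x,y\in[0,1)$
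$$p_1^{(\mu)}(t,x,y)=\Big(1+O\Big(\sqrt{t\wedge\tfrac1{\mu\vee1}}\Big)\Big)\times
\begin{cases}p^{(\mu)}(t,x,y)\,\Pi(\tau,\xi,\eta),&t\leq t_*,\\ p_*^{(\mu)}(t,x,y)\,\Theta(\tau,\xi,\eta),&t\geq t_*,\end{cases}$$
as soon as $t$ is small or $\mu$ is large. Here $\tau,\xi,\eta,t_*$ are elementary functions of $\mu,t,x,y$, while $\Pi$ and $\Theta$ are two normalizations of one Airy series which does not depend on $\mu$. In particular, for large $\mu$ the formula is asymptotically exact at all times. All the exit densities of \cite{S} follow. For the exit through $0$ this includes the range $1-x\approx t$, which lies between the two asymptotic formulae of \cite{S}.

The idea is that near the level $1$ a Bessel bridge behaves like a Brownian bridge near a parabola. The connection of the latter problem with Airy functions is due to Groeneboom \cite{G} and Salminen \cite{Sa}; see also \cite{FS}. For $t\leq t_*$ we choose coordinates in which the generators of the two bridges almost coincide, and we control the difference by It\^o's formula. For $t\geq t_*$ there is no serious cancellation in the two series, and we compare them term by term using Olver's uniform approximation.

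Section 2 fixes the notation and recalls the facts we use. In Section 3 we define $\Pi$ and $\Theta$ and prove the auxiliary estimates. Section 4 contains the main theorem and its consequences for exit times.

\section{Preliminaries}

\subsection{Notation}
We write $f\lesssim g$ if $f\leq Cg$, $f=O(g)$ if $|f|\leq Cg$, and $f\approx g$ if $f\lesssim g\lesssim f$. All constants, including $c,C>0$, are \emph{absolute} and may change from line to line. We put $a_\pm=\max\{\pm a,0\}$. For $\mu>-1$, $t>0$ and $x\in[0,1]$ let
\begin{gather*}
\nu=\mu\vee1,\qquad \e=\nu^{-1/3},\qquad u=t/\e^4,\qquad \theta=\nu t=\e u,\\
\rho_x=\sqrt{1-x^2},\qquad R_x=\frac{\rho_x}\e,\qquad r_x=\frac{R_x}{1+\rho_x^2}.
\end{gather*}
Note that $R_x/2\leq r_x\leq R_x\leq1/\e$.

\subsection{Bessel functions}
The following bound is of the type given by Amos \cite{A}. We write $j_n=j_{\mu,n}$ for the positive zeros of $J_\mu$.

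\begin{lem}\label{lem:I}
For $\mu>-1$ and $z>0$ we have
$$\Big|\mu+1+\frac{zI_{\mu+1}(z)}{I_\mu(z)}-\sqrt{\nu^2+z^2}\Big|\leq1.$$
\end{lem}
\begin{proof}
The function $f=zI_{\mu+1}/I_\mu=\sum_n2z^2/(z^2+j_n^2)$ satisfies $0\leq zf'\leq2f$ and $zf'=z^2-2\mu f-f^2$. Hence $f+\mu\leq\sqrt{\mu^2+z^2}$ and $f+\mu+1\geq\sqrt{(\mu+1)^2+z^2}$. It remains to note that $|\mu|\leq\nu\leq\mu+2$.
\end{proof}

Let $A(Y)=\mathrm{Ai}(2^{1/3}Y)$, so that $A''=2YA$, and let $-b_1>-b_2>\dots$ be its zeros. We recall from \cite[\S\S9.7, 9.9]{DLMF} that $b_1>1$, $b_n\approx n^{2/3}$, $|A'(-b_n)|\approx b_n^{1/4}$ and
\begin{gather}
|A(Y)|+\frac{|A'(Y)|}{1+|Y|}\lesssim A(Y_+),\qquad Y\in\mathbb R,\label{eq:A1}\\
A(Y)=(2Y)^{-1/4}e^{-\frac13(2Y)^{3/2}+E(Y)},\quad E'(Y)=O(Y^{-5/2}),\qquad Y\geq1.\label{eq:A2}
\end{gather}

In the rest of this subsection $\mu$ is large, so $\mu=\e^{-3}$. Put $G(z)=\int_{z\wedge1}^1\sqrt{1-s^2}\,ds/s$. Define $\zeta(z)$ by $\frac13(2\zeta)^{3/2}=G(z)$ for $z\leq1$, and continue it analytically through $z=1$. Then $2\zeta=(1-z^2)(1+O(|1-z^2|))$ near $1$, and
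\begin{equation}\label{eq:zeta}
0\leq\frac1{1-z^2}-\frac1{2\zeta}\lesssim1,\qquad 0<z<1.
\end{equation}
Olver's theorem \cite[Ch.~11, \S10]{O} gives, uniformly in $0<z\leq2$,
\begin{equation}\label{eq:olver}
J_\mu(\mu z)=2^{1/3}\e\Big(\frac{2\zeta}{1-z^2}\Big)^{1/4}\big[A(Y)+O(\e^3)A(Y_+)\big],\qquad Y=\frac{\zeta(z)}{\e^2}.
\end{equation}
Moreover $|J_\mu(\mu z)|\leq e^{-\mu G(z)}$ for all $z>0$ \cite[\S10.14]{DLMF}. Qu and Wong \cite{QW} proved that $0<j_n/\mu-1-\e^2b_n<\frac3{10}\e^4b_n^2$ for every $n$. Thus, if $j_n^2=\mu^2(1+2\e^2\beta_n)$, then
\begin{equation}\label{eq:beta}
0\leq\beta_n-b_n\lesssim\e^2b_n^2(1+\e^4b_n^2),\qquad \beta_n-\beta_1\geq\tfrac12(b_n-b_1),
\end{equation}
and $\beta_n\leq2b_n$ when $\e^2b_n\leq1/64$. By \cite[\S10.21(viii)]{DLMF},
\begin{equation}\label{eq:Jj}
J_{\mu+1}(j_n)=-J_\mu'(j_n)=2^{1/3}\e^2A'(-b_n)\,e^{O(\e^2b_n)},\qquad b_n\leq\e^{-2}.
\end{equation}
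Finally, $z^2J_\mu'^2+(z^2-\mu^2)J_\mu^2$ has derivative $2zJ_\mu^2$, and $|J_{\mu+1}|\leq1$. So for all $n$
\begin{equation}\label{eq:sonin}
j_1J_{\mu+1}(j_1)\leq j_n|J_{\mu+1}(j_n)|\leq j_n\lesssim\mu b_n^2.
\end{equation}

\subsection{Bessel process}
Let $\mu>-1$, with reflection at $0$ if $\mu<0$. With respect to the measure $2y^{2\mu+1}dy$ we have
\begin{align}
p^{(\mu)}(t,x,y)&=\frac{(xy)^{-\mu}}{2t}e^{-(x^2+y^2)/2t}I_\mu\Big(\frac{xy}t\Big),\label{eq:p}\\
p_1^{(\mu)}(t,x,y)&=(xy)^{-\mu}\sum_{n\geq1}\frac{J_\mu(j_nx)J_\mu(j_ny)}{J_{\mu+1}(j_n)^2}e^{-j_n^2t/2},\label{eq:p1}
\end{align}
extended by continuity to $xy=0$. The first term of \eqref{eq:p1} is $p_*^{(\mu)}(t,x,y)$. For a negative index $-\mu$ and killing at $0$, let $q_{0,1}^{(-\mu)}(t,x,i)$ be the density of the exit time from $(0,1)$ on the event of exit at $i\in\{0,1\}$. By \cite[Sections 2.3 and 3]{S},
\begin{equation}\label{eq:q}
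\begin{gathered}
q_1^{(\mu)}(t,x)=\lim_{z\uparrow1}\frac{p_1^{(\mu)}(t,z,x)}{1-z},\\
q_{0,1}^{(-\mu)}(t,x,1)=x^{2\mu}q_1^{(\mu)}(t,x),\qquad q_{0,1}^{(-\mu)}(t,x,0)=2\mu x^{2\mu}p_1^{(\mu)}(t,x,0).
\end{gathered}
\end{equation}

The ratio $P=p_1^{(\mu)}/p^{(\mu)}$ is the probability that the Bessel bridge from $x$ to $y$ of length $t$ avoids $1$. Fix $y$. When the position is $x$ and the remaining time is $t$, the square of the bridge has infinitesimal variance $4x^2$ and drift
$$2\mu+2+2x\,\partial_x\log p^{(\mu)}(t,x,y)=2\Big(\mu+1+\frac{zI_{\mu+1}(z)}{I_\mu(z)}-\frac{x^2}t\Big),\qquad z=\frac{xy}t.$$
We use the coordinates $u=t/\e^4$ and $D=(1-x^2)/(2\e^2)=R_x^2/2$, and measure time in units of $\e^4$. By Lemma \ref{lem:I} the space-time generator of the bridge is
\begin{equation}\label{eq:G}
\G=-\partial_u+H\partial_D+\frac{x^2}2\partial_D^2,\qquad \Big|H-\frac{x^2-w_x}{\e\theta}\Big|\leq\e^2,
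\end{equation}
where $w_x=\sqrt{x^2y^2+\theta^2}$ and $x^2=1-2\e^2D$. Let $\tP(u,D)$ be smooth, and let $S$ be a stopping time which does not exceed the hitting time of $D=0$ and keeps $u$ away from $0$. The Markov property and It\^o's formula give
\begin{equation}\label{eq:ito}
|P-\tP|\leq\E|P-\tP|(S)+\E\int_0^S|\G\tP|.
\end{equation}
In particular, if $|\G\tP|\leq-\G\Psi$, then
\begin{equation}\label{eq:super}
|P-\tP|\leq\Psi+\E\big(|P-\tP|-\Psi\big)(S).
\end{equation}

\section{Formulae and estimates}

The heat kernels of $\frac12\partial_\xi^2-\xi$ on the line, and on $(0,\infty)$ with the Dirichlet condition, are (cf.\ \cite{G,Sa})
\begin{align*}
g(\tau,\xi,\eta)&=\frac1{\sqrt{2\pi\tau}}\exp\Big(-\frac{(\xi-\eta)^2}{2\tau}-\frac{\tau(\xi+\eta)}2+\frac{\tau^3}{24}\Big),\\
g_0(\tau,\xi,\eta)&=2\sum_{n\geq1}\frac{A(\xi-b_n)A(\eta-b_n)}{A'(-b_n)^2}e^{-b_n\tau}.
\end{align*}
We define
$$\Pi=\frac{g_0}g,\qquad \Theta(\tau,\xi,\eta)=\frac{A'(-b_1)^2e^{b_1\tau}}{2A(\xi-b_1)A(\eta-b_1)}\,g_0(\tau,\xi,\eta),$$
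and extend $\Theta$ continuously to $\xi\eta=0$. By the Feynman--Kac formula,
\begin{equation}\label{eq:FK}
\Pi=\big(1-e^{-2\xi\eta/\tau}\big)\,e^{\tau(\xi+\eta)/2-\tau^3/24}\,\E\exp\Big(-\int_0^\tau Z(l)\,dl\Big),
\end{equation}
where $Z$ is the three-dimensional Bessel bridge from $\xi$ to $\eta$. By the Cameron--Martin formula, $\Pi$ is the probability that the Brownian bridge from $\xi$ to $\eta$ of length $\tau$ stays above the parabola $l(\tau-l)/2$. Write the bridge as a time change of a Brownian motion $B$ and put $v=\eta/\tau-\tau/2$. This gives
\begin{equation}\label{eq:Pi}
\begin{gathered}
\Pi=\p\big(\xi+B(s)+F(s)>0\text{ for all }s\geq0\big),\\
F(s)=\frac{\eta s}\tau-\frac{\tau^2s}{2(\tau+s)}=vs+\frac{s^2}{2(1+s/\tau)}.
\end{gathered}
\end{equation}
The function $\Pi$ is smooth up to $\xi=0$, vanishes there, and satisfies
\begin{equation}\label{eq:PDE}
\Pi_\tau=(v-\xi/\tau)\Pi_\xi+\tfrac12\Pi_{\xi\xi}.
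\end{equation}

\begin{lem}\label{lem:Pi1}
Let $W=1\vee v$ and $\omega=W\xi$. If $v\geq-2$ and $W^2\tau\geq100$, then $\Pi\approx1\wedge\omega$ and
$$(1-\Pi)+\frac{|\Pi_\xi|}W+\frac{|\Pi_{\xi\xi}|}{W^2}\lesssim e^{-c\omega},\qquad |\Pi_\tau|\lesssim\Big(1+\frac v\tau\Big)\frac{\omega e^{-c\omega}}W.$$
\end{lem}
\begin{proof}
Fix $\tau$ and regard $\Pi$ as a function of $(v,\xi)$. We first show that $\Pi\approx1\wedge\omega$ and $1-\Pi\lesssim e^{-\omega}$ if either $v\geq1/2$, or $v\geq-3$ and $\tau\geq100$. Since $F(s)\leq2Ws$ on $[0,W^{-2}]$, we have $\Pi\lesssim\omega$. If $v\geq1/2$, then $F(s)\geq vs$ gives $1-\Pi\leq e^{-2v\xi}$. In the other case $F'\geq-3$ everywhere and $F'\geq1$ on $[5,\infty)$. Hence $\Pi\gtrsim1\wedge\xi$, and $F(s)\geq s-20$ gives $1-\Pi\lesssim e^{-2\xi}$.

By \eqref{eq:Pi} and Pr\'ekopa's theorem \cite{P}, $\Pi$ is log-concave in $(v,\xi)$. It is increasing in both variables. Therefore
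$$0\leq W\Pi_v+\xi\Pi_\xi\leq2\Pi\log\frac{\Pi(v,\xi)}{\Pi(v-W/2,\xi/2)}\lesssim\omega e^{-c\omega}.$$
This bounds $\Pi_\xi$ and $\tau\Pi_\eta=\Pi_v$. The first expression for $F$ shows that $0\leq-\partial_\tau F\leq(\eta/\tau^2+1/2)s=(\tau+v)\partial_\eta F$. Hence $0\leq-\Pi_\tau\leq(\tau+v)\Pi_\eta$. The bound on $\Pi_{\xi\xi}$ now follows from \eqref{eq:PDE} and $1/\tau\leq W^2$.
\end{proof}

\begin{lem}\label{lem:Pi2}
Let $r\geq100$ and $\hP(s,m)=\Pi(r+s,m+s^2/2,r^2/2)$, where $0\leq s\leq r$ and $m\geq-s^2/2$. Then
\begin{gather}
\hP_s=-\frac m{r+s}\hP_m+\frac12\hP_{mm},\label{eq:PDE2}\\
|\hP-\mathbf1_{m>0}|+\sqrt{1+s}\,|\hP_m|+(1+s)\big(|\hP_{mm}|+|\hP_s|\big)\lesssim e^{-c|m|/\sqrt{1+s}}.\label{eq:Pi2}
\end{gather}
Moreover $\hP\gtrsim1$ for $m\geq0$ and $s\geq1/2$.
\end{lem}
\begin{proof}
Equation \eqref{eq:PDE2} is \eqref{eq:PDE} in the new variables, and it reduces the bound on $\hP_s$ to the other bounds. Since $-s\leq v\leq0$, Lemma \ref{lem:Pi1} gives all the assertions for $s\leq2$. Let $s\geq2$.

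Note that $\hP$ is the probability that a Brownian bridge $Z$ from $m$ to $0$ of length $r+s$ satisfies $Z(l)>-(s-l)^2/2$ for all $l$. This requires $Z(s)>0$, so $\hP\leq e^{-m^2/8s}$ for $m\leq0$. For $m>0$ we have $Z>m/4$ on $[0,s]$ except with probability $O(e^{-cm^2/s})$, and at time $s$ we apply Lemma \ref{lem:Pi1}. This bounds the first term of \eqref{eq:Pi2}. For $m=0$, the event that $|Z(l)-l/\sqrt s|\leq\sqrt s/10$ on $[0,s]$ has probability $\gtrsim1$. On this event the barrier is avoided up to time $s$ and $Z(s)\geq1$. Lemma \ref{lem:Pi1} and monotonicity in $m$ give the lower bound.

In the variables $(rs/(r+s),\,rm/(r+s))$, equation \eqref{eq:PDE2} is the heat equation, and $\frac12\leq r/(r+s)\leq1$. If $m\geq-s^2/4$, a backward parabolic cylinder of radius $c\sqrt s$ lies in the domain. The interior derivative estimates, applied to $\hP$ or $1-\hP$, then give \eqref{eq:Pi2}.

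If $m\leq-s^2/4$, we use \eqref{eq:PDE} on a backward cylinder of radius $c/s$ intersected with $\{\xi\geq0\}$. There $\Pi\lesssim e^{-cs^3}$, and the drift is $O(s)$ with bounded derivatives. The interior and boundary Schauder estimates \cite[Ch.~IV]{L}, after rescaling, give $|\hP_m|+|\hP_{mm}|\lesssim s^2e^{-cs^3}$. This suffices, since $|m|\leq s^2/2$.
\end{proof}

The last lemma compares the eigenfunctions. For large $\mu$ put
$$U_n(x)=\frac{J_\mu(j_nx)}{J_\mu(j_1x)}e^{-(\beta_n-\beta_1)R_x},\qquad U_n^0(r)=\frac{A(r^2/2-b_n)}{A(r^2/2-b_1)}e^{-(b_n-b_1)r}.$$

\begin{lem}\label{lem:U}
Let $\mu$ be sufficiently large, $x\in[0,1)$, $R=R_x$ and $r=r_x$. If $b_n\leq R^2/64$, then
$$e^{-Cb_n^2/R}\lesssim U_n^0(r)\lesssim e^{-cb_n^2/R},\qquad |U_n(x)-U_n^0(r)|\lesssim\e^2b_ne^{-cb_n^2/R}.$$
If $b_n>R^2/64$, then
$$|U_n^0(r)|\lesssim b_n^Ce^{-cb_nR},\qquad |U_n(x)-U_n^0(r)|\lesssim\e^2b_n^Ce^{-cb_nR}.$$
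\end{lem}
\begin{proof}
By continuity we may assume that $x>0$. Put $\rho=\rho_x$ and $z(\beta)=x\sqrt{1+2\e^2\beta}$. Then $j_nx=\mu z(\beta_n)$ and $1-z^2=\e^2(R^2-2x^2\beta)$. With $\lambda=2\beta/R^2$, the $\beta$-derivatives of $-\mu G(z(\beta))-\beta R$ and of $-\frac13(r^2-2\beta)_+^{3/2}-\beta r$ are
$$\psi=R\Big(\frac{\sqrt{(1-(1-\rho^2)\lambda)_+}}{1+\rho^2\lambda}-1\Big),\quad \psi_0=R\Big(\sqrt{\big((1+\rho^2)^{-2}-\lambda\big)_+}-\frac1{1+\rho^2}\Big).$$
We have $-\psi\approx-\psi_0\approx R\wedge(\beta/R)$. The function $(\psi-\psi_0)/R$ is smooth in $(\rho^2,\lambda)\in[0,1]\times[0,\frac1{16}]$. It vanishes for $\rho=0$, and it vanishes together with its $\lambda$-derivative for $\lambda=0$. Hence
\begin{equation}\label{eq:psi}
|\psi-\psi_0|\lesssim R\rho^2\lambda^2\lesssim\e^2\beta^2/R,\qquad 0\leq\beta\leq R^2/32.
\end{equation}

Let first $b_n\leq R^2/64$, so that $\beta_n\leq R^2/32$. For $0\leq\beta\leq R^2/32$ both $Y=\zeta(z)/\e^2$ and $Y_0=r^2/2-\beta$ exceed $1$. We have $R^2-2x^2\beta=2Y_0(1+O(\rho^2))$. So \eqref{eq:zeta} gives $|1/Y-1/Y_0|\lesssim\e^2$, and thus $|E(Y)-E(Y_0)|\lesssim\e^2$. Put
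$$\Lambda(\beta)=\log J_\mu(\mu z)-\beta R,\qquad \Lambda_0(\beta)=\log A(Y_0)-\beta r.$$
By \eqref{eq:A2} and \eqref{eq:olver}, up to a term independent of $\beta$,
$$\Lambda(\beta)-\Lambda_0(\beta)=\int_0^\beta(\psi-\psi_0)-\frac14\log\frac{1-2x^2\beta/R^2}{1-2\beta/r^2}+O(\e^2).$$
By \eqref{eq:psi} the right-hand side is $O(\e^2(1+\beta+\beta^3/R))$. Also $\Lambda_0'=\psi_0+O(R^{-2})$. Together with \eqref{eq:beta} this yields
$$|\log U_n-\log U_n^0|\lesssim\e^2b_n(1+b_n^2/R).$$
Furthermore $\log U_n=\int_{\beta_1}^{\beta_n}\psi+O(1)$ and $\log U^0_n=\int_{b_1}^{b_n}\psi_0+O(1)$. The first assertion follows.

Now let $b_n>R^2/64$ and $R\geq1$. Both integrals above are at most $C-cb_nR$. Since $r\geq1/2$, formula \eqref{eq:A2} gives
\begin{equation}\label{eq:env}
\frac{A((r^2/2-b_n)_+)}{A(r^2/2-b_1)}e^{-(b_n-b_1)r}\lesssim b_ne^{-cb_nR},
\end{equation}
which bounds $U_n^0$. By \eqref{eq:olver} we have $J_\mu(j_1x)\gtrsim\e^{3/2}e^{-\mu G(z(\beta_1))}$, so $|U_n|\lesssim\e^{-3/2}e^{-cb_nR}$. This is enough if $b_n\geq\e^{-1/10}$.

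If $b_n<\e^{-1/10}$, then for $i\in\{1,n\}$ we have $\zeta(z(\beta_i))/\e^2=r^2/2-b_i+O(\e^2b_n^2)$. By \eqref{eq:olver} and \eqref{eq:A1},
$$J_\mu(j_ix)=2^{1/3}\e\big[A(r^2/2-b_i)+O(\e^2b_n^3)A((r^2/2-b_i)_+)\big].$$
For $i=1$ the error is a relative one, because $r\geq1/2$. Since $(\beta_n-\beta_1)R=(b_n-b_1)r+O(\e^2b_n^3)$, the claim follows from \eqref{eq:env}.

Finally let $R\leq1$ and $l=-\e^{-2}\log x=\frac12r^2(1+O(\e^2))$. The functions
$$f_n(l)=\frac{J_\mu(j_nx)}{\e^2j_nJ_{\mu+1}(j_n)},\qquad f_n^0(l)=\frac{A(l-b_n)}{A'(-b_n)}$$
solve $f''+Qf=0$, $f(0)=0$, $f'(0)=1$, with $Q=2x^2\beta_n-R_x^2$ and $Q=2(b_n-l)$ respectively. Both coefficients are positive and decreasing in $l$, so $f'^2+Qf^2$ does not increase along any solution. In particular both derivatives are bounded by $1$. The coefficients differ by $O(\e^2b_n^4)$, and variation of constants gives $|f_n(l)-f_n^0(r^2/2)|\lesssim\e^2b_n^4l$. Moreover $f_1^0(l)\approx l$. By \eqref{eq:Jj} and \eqref{eq:sonin},
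$$\frac{j_nJ_{\mu+1}(j_n)}{j_1J_{\mu+1}(j_1)}=\frac{A'(-b_n)}{A'(-b_1)}+O(\e^2b_n^C).$$
Comparing the exponential factors by \eqref{eq:beta} completes the proof.
\end{proof}

\section{Asymptotics}

By symmetry it is enough to consider $y\leq x$. For $t>0$ and $0\leq y\leq x\leq1$ put
\begin{gather*}
V=\frac{1-\sqrt{y^2+\theta^2}}{\e\theta},\qquad \sigma=u-R_x-R_y,\qquad \xi=\frac{r_x^2}2,\qquad \eta=\frac{r_y^2}2,\\
\tau=\tau(t,x,y)=\sqrt{r_y^2+V_+^2}-V_++(r_x+\sigma)_+.
\end{gather*}
Note that $V>0$ exactly when $u<R_y$. The size of the error will be
$$\delta=\e^2\sqrt{u\wedge(1+R_x)}\leq\sqrt{t\wedge(2/\nu)}.$$

\begin{thm}\label{thm:main}
There is an absolute constant $\delta_0>0$ such that for all $\mu>-1$, $t>0$ and $0\leq y\leq x<1$ with $\delta\leq\delta_0$ we have
\begin{align}
p_1^{(\mu)}(t,x,y)&=p^{(\mu)}(t,x,y)\,\Pi(\tau,\xi,\eta)\,(1+O(\delta)),&&u\leq R_y+(1\vee R_x),\label{eq:main1}\\
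p_1^{(\mu)}(t,x,y)&=p_*^{(\mu)}(t,x,y)\,\Theta(\tau,\xi,\eta)\,(1+O(\delta)),&&u\geq R_y+(1\vee R_x).\label{eq:main2}
\end{align}
\end{thm}

\begin{proof}
We write $\rho=\rho_y$, $\phi(\alpha)=\alpha/(1+\alpha^2)$, $w=\sqrt{y^2+\theta^2}$ and
$$h=1-w=\frac{\rho^2-\theta^2}{1+w}=\e^2uV.$$
Let $\bar\tau(u)=\sqrt{r_y^2+V^2}-V$. This is the positive solution of $\eta/\bar\tau-\bar\tau/2=V$, and $\bar\tau=\tau$ for $u\leq R_y$. The number $k=u/\bar\tau$ is the positive root of $Q(k)=\phi(\rho)^2k^2-2hk-\theta^2$, and the other root is negative. Since $\theta^2=\rho^2-2h+h^2$, we have $Q(1)<0$ and $Q(1+\rho^2)=-2h\rho^2-h^2$. Consequently
\begin{equation}\label{eq:k}
k\geq1,\qquad |k-1-\rho^2|\lesssim|h|\lesssim\rho^2\qquad\text{for }u\leq2R_y.
\end{equation}
Let $L$ be a large absolute constant, determined in Steps 2 and 3. Steps 1--3 prove \eqref{eq:main1} and Step 4 proves \eqref{eq:main2}.

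\medskip
\emph{Step 1: $R_y^4\leq Lu$ and $u\leq R_y+(1\vee R_x)$.} Here $u\leq2R_y+1$, so $u\lesssim1$. Hence $\delta\approx\sqrt t$ is small, $\nu^2t^{3/2}\lesssim1$, and $1-x\leq1-y\leq\rho^2\lesssim\sqrt t$.

Let $J$ be $(\frac12,1)$ or $(\frac12,\infty)$, and let $p_J$ be the density of the process killed on leaving $J$. By Girsanov's theorem, $2(xy)^{\mu+1/2}p_J$ is the Feynman--Kac kernel of Brownian motion in $J$ with potential $\gamma/(2z^2)$, where $\gamma=\mu^2-\frac14=\nu^2+O(1)$. Write the path as $1-Z$. Then $Z$ is a three-dimensional Bessel bridge in the first case and a Brownian bridge in the second. In both cases $M=t^{-1/2}\max|Z|$ has uniformly Gaussian tails. On the event $\max Z<\frac12$, the integrals
$$\frac\gamma2\int_0^t\big((1-Z)^{-2}-1\big)\,dl\qquad\text{and}\qquad\nu^2\int_0^tZ\,dl$$
are $O(M)$ and differ by $O(\sqrt t\,(1+M^2))$. The complementary event has probability $O(e^{-c/t})$. By scaling,
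\begin{equation}\label{eq:corner}
2(xy)^{\mu+1/2}p_J=e^{-\gamma t/2}\e^{-2}g_J\Big(u,\frac{1-x}{\e^2},\frac{1-y}{\e^2}\Big)\big(1+O(\sqrt t)\big),
\end{equation}
where $g_J=g_0$ in the first case and $g_J=g$ in the second.

Next we remove the killing at $\frac12$. The series of $I_\mu$ gives $z^{-\mu}I_\mu(z)\lesssim(1+z)e^z$. Since $\nu\lesssim t^{-3/4}$, formula \eqref{eq:p} yields
$$\sup_{l\leq t}p^{(\mu)}(l,\tfrac34,\tfrac12)\lesssim\sup_{l\leq t}l^{-\nu-2}e^{-1/(32l)}\lesssim e^{-c/t}.$$
The scale density is $z^{-2\mu-1}$, so the process started at $z>\frac34$ reaches $\frac34$ before $1$ with probability $\lesssim1-z$. Apply the strong Markov property on hitting $\frac12$ from $x$ and then, by symmetry, on hitting $\frac34$ from $y$. We get
$$0\leq p_1^{(\mu)}-p_{(1/2,1)}\lesssim(1-x)(1-y)e^{-c/t},\qquad0\leq p^{(\mu)}-p_{(1/2,\infty)}\lesssim e^{-c/t}.$$
By \eqref{eq:corner} and $\gamma t\lesssim t^{-1/2}$, these terms are negligible. Thus
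$$P=\Pi\big(u,(1-x)/\e^2,(1-y)/\e^2\big)\big(1+O(\sqrt t)\big).$$

The three arguments differ from $\tau,\xi,\eta$ by factors $1+O(\rho^2)$. For $\tau$ this follows from \eqref{eq:k} if $u\leq R_y$, and from $0\leq u-\tau\leq2\rho^2R_y$ otherwise. By scaling, $\Pi=\pi(\xi/\sqrt\tau,\eta/\sqrt\tau,\tau^{3/2})$, where $\pi(a,b,\lambda)$ is the probability that a Brownian bridge from $a$ to $b$ of unit length stays above $\lambda l(1-l)/2$. By Pr\'ekopa's theorem $\log\pi$ is concave. As in \eqref{eq:FK}, $\log\pi=\log(ab)+O(1)$ on bounded subsets of $(0,\infty)^2\times\mathbb R$. Hence $a\partial_a\log\pi$, $b\partial_b\log\pi$ and $\partial_\lambda\log\pi$ are bounded on such sets, and \eqref{eq:main1} follows.

\medskip
\emph{Step 2: $R_y^4\geq Lu$ and $u\leq R_y+1$.} These conditions persist along the bridge, since $u$ decreases. Put $W=1\vee V$ and $\omega=WD$. If $u\leq R_y/2$, then $V\geq3R_y^2/(8u)$, so $V^2u\gtrsim L$. Otherwise $16u^3\geq L$. Thus $W^2u$ is large. If $u\geq R_y$, then $R_y^3\geq L$, so $u\leq2R_y$ and $\e$ is small. In that case $w^2\leq1+2\e\theta$, so $V\geq-1$. Therefore \eqref{eq:k} holds, and Lemma \ref{lem:Pi1} applies to
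$$\tP(u,D)=\Pi(\bar\tau(u),D,\eta)$$
with $v=V$. We claim that for every $x\in[0,1)$, including $x<y$,
\begin{equation}\label{eq:claim}
|P-\tP|\lesssim\e^2W^{-1}(1\wedge\omega).
\end{equation}

By \eqref{eq:G},
$$\Big|H-V+\frac{\kappa D}u\Big|\leq\e^2,\qquad\kappa=2-\frac{2y^2}{w+w_x}\in\Big[0,\,2-\frac{y^2}w\Big].$$
Using $y\leq w$ we get $\kappa=2-y^2/w+O(1-x^2)=1+\rho^2+O(|h|+\e^2D)$. Hence, by \eqref{eq:k} and $1/u\leq W^2$,
$$|H-V+D/\bar\tau|\lesssim\e^2(1+|V|D+D^2/u)\lesssim\e^2(1+\omega^2).$$
Differentiation in $u$ gives $-V'=1/w+V/u=(1+V/\bar\tau)\bar\tau'$. Since $V/u=h/\theta^2$ and $w\geq\theta^2/2$,
\begin{equation}\label{eq:tau'}
(\bar\tau'-1)\Big(1+\frac V{\bar\tau}\Big)=h\Big(\frac hw+\frac{\theta^2-k+1}{\theta^2}\Big)=O\Big(\frac{h^2}{\theta^2}\Big)=O(\e^2V^2).
\end{equation}
By \eqref{eq:PDE}, $\G\tP=(1-\bar\tau')\Pi_\tau+(H-V+D/\bar\tau)\Pi_\xi-\e^2D\,\Pi_{\xi\xi}$. So Lemma \ref{lem:Pi1} gives, for some $c_0\in(0,\frac14]$,
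\begin{equation}\label{eq:res}
|\G\tP|\lesssim\e^2We^{-c_0\omega}.
\end{equation}

Suppose that $V\geq4$. This also persists along the bridge. We have $\G\omega=VH+D(1/w+V/u)$. The identity $1-y^2/w=h+\theta^2/w$ and the bound $\e^2D\leq\frac12$ give
$$\G\omega\geq V^2-V+D(1-\e^2V^2)\geq V^2/4.$$
Since $1/w\leq1+\e V$, we also have $\G\omega\leq CV^2(1+\omega)$. Let $\Psi=V^{-1}(e^{-c_0\omega}-e^{-K\omega})$. As $\G(1/V)\leq0$, for a large constant $K$ we obtain
$$\G\Psi\leq V\Big[-\frac{c_0}8e^{-c_0\omega}+Ke^{-K\omega}\Big(C(1+\omega)-\frac{Kx^2}2\Big)\Big]\leq-\frac{c_0}{16}Ve^{-c_0\omega}.$$
Here we used that $x^2\geq\frac12$ when $\omega\leq1$. Apply \eqref{eq:super} with a multiple of $\e^2\Psi$, stopping when $D=0$ or $u=u'$, and let $u'\to0$. Both $P(S)$ and $\tP(S)$ tend to the indicator of survival, because $\omega\to\infty$ on that event. This proves \eqref{eq:claim} for $V\geq4$.

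For $-1\leq V\leq4$ we have $-V'\geq\frac14$ and $H\leq5$. So $u-u_0\lesssim1$, where $V(u_0)=4$. The function $\Psi=e^{24(u-u_0)}(1-e^{-24D})$ satisfies
$$\G\Psi\leq24e^{24(u-u_0)}\big[-1+e^{-24D}(6-12x^2)\big]\leq-1,$$
since $x^2\geq\frac12$ when $D\leq\frac14$. Apply \eqref{eq:super} with a multiple of $\e^2\Psi$, stopping when $D=0$ or $u=u_0$. This completes the proof of \eqref{eq:claim}.

It remains to replace $(\bar\tau,D)$ by $(\tau,\xi)$. We have $D/4\leq\xi\leq D$ and $D-\xi\leq4\e^2D^2$. If $u\leq R_y$, then $\tau=\bar\tau$. Otherwise \eqref{eq:tau'} gives
\begin{equation}\label{eq:taubar}
\bar\tau=r_y+u-R_y+O(\e^2),
\end{equation}
so $\tau,\bar\tau\in[r_y,r_y+2]$ and $|\tau-\bar\tau|\lesssim\e^2(1+D^{3/2})$. By Lemma \ref{lem:Pi1}, these changes cost $O(\e^2W^{-1}(1\wedge\omega))$, while $\Pi\approx1\wedge\omega$. Since $\e^2/W\leq\e^2(1\wedge\sqrt u)\leq\delta$, we get \eqref{eq:main1}.

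\medskip
\emph{Step 3: $R_y^4\geq Lu$ and $R_y+1\leq u\leq R_y+R_x$.} Now $R_y^3\geq L$, so $r_y\geq100$ and $\e$ is small. Along the bridge put
$$a=u-R_y,\quad\alpha=\e a,\quad N=D-\frac{a^2}2,\quad s=\frac a{1+\alpha^2},\quad m=\frac N{1+\alpha^2}.$$
The initial values satisfy $1\leq a_0\leq R_x\leq R_y$ and $N_0\geq0$. In this step $\tP=\hP(s,m)$, with $r=r_y$ in Lemma \ref{lem:Pi2}.

Let $\bar w=1+\alpha\rho$. Since $\theta=\rho+\alpha$, we have $x^2+\alpha\theta=\bar w-2\e^2N$ and $\bar w^2-w_x^2=2\e^2y^2N$. So \eqref{eq:G} gives
\begin{equation}\label{eq:N}
\G N=H+a=-\frac Nu\Big(2-\frac{2y^2}{\bar w+w_x}\Big)+O(\e^2).
\end{equation}
The bracket lies in $[0,2]$ and equals $2-y^2/\bar w+O(\e^2|N|)$. Logarithmic differentiation in $\alpha$ of the identity $\phi(\rho)+\phi(\alpha)=\theta\bar w/((1+\rho^2)(1+\alpha^2))$ shows that
$$\frac1u\Big(2-\frac{y^2}{\bar w}\Big)-\frac{2\e\alpha}{1+\alpha^2}=\frac{\phi'(\alpha)}{r_y+s}.$$
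Hence
$$\G s=-\phi'(\alpha),\qquad\G m=-\phi'(\alpha)\frac m{r_y+s}+O\Big(\e^2+\frac{\e^2m^2}u\Big).$$
The infinitesimal variance of $m$ is $x^2/(1+\alpha^2)^2=\phi'(\alpha)+O(\e^2|m|)$. The main terms of $\G\tP$ cancel by \eqref{eq:PDE2}. Since $s\approx a\leq u$, estimate \eqref{eq:Pi2} gives
\begin{equation}\label{eq:res2}
|\G\tP|\lesssim\e^2a^{-1/2},\qquad a\geq1.
\end{equation}

Let $S$ be the first time when $a=1$ or $m=-s^2/2$. If $a=1$, then $s=1+O(\e^2)$ and $m+s^2/2=D+O(\e^2(1+D))$. So $|P-\tP|\lesssim\e^2$ by \eqref{eq:claim}, \eqref{eq:taubar} and Lemma \ref{lem:Pi1}.

If $m=-s^2/2$, then $\tP=0$ and $0<D=\alpha^2N_-\leq a^2/4$. In particular $D$ does not vanish before $S$. Denote the value of $a$ at such a point by $a_1$. Follow the bridge from there for a time $l\leq a_1/8$, as long as $0<D<a_1^2/3$. During this time $-a^2/2\leq N\leq0$ and $u\geq2a$, so \eqref{eq:N} gives $H\leq-a/2+O(\e^2)\leq-a_1/4$. Thus $D+a_1l/4$ is a nonnegative supermartingale. On survival it reaches $a_1^2/32$. Therefore, at the point in question,
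$$P\leq32D/a_1^2=32\e^2N_-.$$
By \eqref{eq:N} and $\e^2N_-\leq\frac12$ we have $\G(N_-^2)\lesssim1$. Hence $\E N_-(S)\lesssim\sqrt{a_0}$. Now \eqref{eq:ito} and \eqref{eq:res2} yield $|P-\tP|\lesssim\e^2\sqrt{a_0}\leq\delta$ at the initial point. There $\tP\gtrsim1$ by Lemma \ref{lem:Pi2}.

From now on all quantities refer to the initial point. We have $\Pi(\tau,\xi,\eta)=\hP(s^*,m^*)$, where $s^*=(r_x-R_x+a)_+$ and
$$m^*=\tfrac12\big(r_x^2-(s^*)^2\big)\geq\tfrac18R_x(R_x-a)\geq m/8.$$
If $m\geq1/\e$, then both $\hP(s,m)$ and $\hP(s^*,m^*)$ are $1-O(\e^2)$ by \eqref{eq:Pi2}. Let $m\leq1/\e$. From $0\leq1-\phi'(z)\leq3z^2$ we get
$$0\leq s-(r_x-R_x+a)\leq3\rho_x^2(R_x-a)\lesssim\e^2m(s+\sqrt m).$$
This is at most $s/2$, so $s^*=r_x-R_x+a$, and a direct computation gives
$$m^*=m\,\frac{1+\alpha^2}{1+\rho_x^2}\Big(1-\rho_x^2\,\frac{\rho_x-\alpha}{\rho_x+\alpha}\Big)=m\big(1+O(\e^2m)\big).$$
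By \eqref{eq:Pi2}, $|\hP(s,m)-\hP(s^*,m^*)|\lesssim\e^2\sqrt s\leq\delta$. This finishes the proof of \eqref{eq:main1}.

\medskip
\emph{Step 4: $u\geq R_y+(1\vee R_x)$.} Write $R=R_x$. Then $\sigma\geq0$, $R+\sigma\geq1$ and $\tau=r_x+r_y+\sigma$. Also $\delta\approx\e^2\sqrt{1+R}$, so $\mu$ is large. We have $p_1^{(\mu)}/p_*^{(\mu)}=\sum_nT_n$ and $\Theta=\sum_nT_n^0$, where
\begin{align*}
T_n&=\frac{J_{\mu+1}(j_1)^2}{J_{\mu+1}(j_n)^2}\,U_n(x)U_n(y)\,e^{-(\beta_n-\beta_1)\sigma},\\
T_n^0&=\frac{A'(-b_1)^2}{A'(-b_n)^2}\,U_n^0(r_x)U_n^0(r_y)\,e^{-(b_n-b_1)\sigma}.
\end{align*}
Clearly $T_1=T_1^0=1$. For $n\geq2$ we compare the factors by Lemma \ref{lem:U} and \eqref{eq:beta}--\eqref{eq:sonin}, recalling that $R\leq R_y$. This gives
\begin{align*}
|T_n-T_n^0|&\lesssim\e^2b_n^{1/2}e^{-cb_n^2/R-cb_n\sigma},&&b_n\leq R^2/64,\\
\e^2|T_n^0|+|T_n-T_n^0|&\lesssim\e^2b_n^Ce^{-cb_n(R+\sigma)},&&b_n>R^2/64.
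\end{align*}
Let $M=1+(\sqrt R\wedge\sigma^{-1})$. Since $b_n\approx n^{2/3}$, we get $\sum_n|T_n-T_n^0|\lesssim\e^2M^2\lesssim\delta M$. It remains to show that $\Theta\gtrsim M$.

Suppose that $R+\sigma\geq K$ for a large constant $K$. The terms with $n\geq2$ and $b_n>R^2/64$ then contribute at most $\frac12$ in absolute value, and all other terms are positive. So $\Theta\geq\frac12$. If $M$ is large, then Lemma \ref{lem:U} gives $T_n^0\gtrsim b_n^{-1/2}$ for $b_n\leq M$, and hence $\Theta\gtrsim M$.

Finally let $R+\sigma\leq K$, so that $M\lesssim1$ and $s=r_x+\sigma\in[\frac12,K]$. We have
$$\Theta=\frac{\Phi(s,\xi)}{A(\xi-b_1)e^{-b_1s}},\qquad\Phi(s,\xi)=\sum_n\frac{A'(-b_1)^2}{A'(-b_n)^2}U_n^0(r_y)A(\xi-b_n)e^{-b_ns}.$$
Each $U_n^0$ extends continuously to $[0,\infty]$, with $U_n^0(\infty)=1$ by \eqref{eq:A2}, and $|U_n^0|\lesssim b_n^C$. So $\Theta$ is a continuous function of $(s,\xi,r_y)\in[\frac12,K]\times[0,K^2]\times[0,\infty]$. For $0<r_y<\infty$, $\Phi$ is a positive multiple of $g_0(r_y+s,\xi,\eta)$. Hence for every $r_y\in[0,\infty]$ it is a nonnegative solution of $\Phi_s=\frac12\Phi_{\xi\xi}-\xi\Phi$ for $s>0$, vanishing at $\xi=0$. Its first Fourier coefficient is nonzero. By the strong maximum principle and Hopf's lemma \cite[Ch.~II]{L}, $\Phi>0$ for $\xi>0$ and $\Phi_\xi(s,0)>0$. Thus $\Theta$ is positive on the compact set, and $\Theta\gtrsim1$.
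\end{proof}

\begin{rem*}
The condition $\delta\leq\delta_0$ excludes only the range where $\mu$ is bounded and $t$ is bounded away from zero. There is no small parameter in that range, and \eqref{eq:p1} converges rapidly.

The error $O(\delta)$ in \eqref{eq:main1} cannot be replaced by $o(\delta)$. Indeed, let $\mu=\frac12$ and $x=y=1-\sqrt t$. The reflection principle gives $P=1-e^{-2}+O(t)$. On the other hand $2\xi\eta/\tau=2-9\sqrt t+O(t)$, so \eqref{eq:FK} gives $\Pi=1-e^{-2}-9e^{-2}\sqrt t+O(t)$.
\end{rem*}

We now pass to the exit times.

\begin{cor}\label{cor:q1}
Let $\mu>-1$, $x\in[0,1)$, $\tau=\tau(t,1,x)$ and $\delta=\sqrt t\wedge\nu^{-2/3}<\delta_0$. Then, up to a factor $1+O(\delta)$, the density $q_1^{(\mu)}(t,x)$ equals
\begin{align*}
&\nu^{2/3}\,p^{(\mu)}(t,x,1)\,\Pi_\xi\big(\tau,0,\tfrac12r_x^2\big),&&u\leq R_x+1,\\
&x^{-\mu}j_1\frac{J_\mu(j_1x)}{J_{\mu+1}(j_1)}e^{-j_1^2t/2}\,\Theta\big(\tau,0,\tfrac12r_x^2\big),&&u\geq R_x+1.
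\end{align*}
For $\mu>0$ and $x>0$ the same holds for $x^{-2\mu}q_{0,1}^{(-\mu)}(t,x,1)$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main} to the pair $(z,x)$, divide by $1-z$ and let $z\uparrow1$. Since $\frac12r_z^2/(1-z)\to\nu^{2/3}$, the assertion follows from \eqref{eq:q}.
\end{proof}

For $\mu=n/2-1$ this is the density of the exit time of $n$-dimensional Brownian motion from the unit ball. As $n\to\infty$, the relative error is $O(n^{-2/3})$, uniformly in the time and the starting point.

\begin{cor}\label{cor:q0}
Let $\mu>0$, $x\in(0,1)$, $\tau=\tau(t,x,0)$ and $\delta=\sqrt{t\wedge(2/\nu)}\leq\delta_0$. Then, up to a factor $1+O(\delta)$, the density $q_{0,1}^{(-\mu)}(t,x,0)$ equals
\begin{align*}
&\frac{2x^{2\mu}e^{-x^2/2t}}{(2t)^{\mu+1}\Gamma(\mu)}\,\Pi\big(\tau,\tfrac12r_x^2,\tfrac18\nu^{2/3}\big),&&\nu t\leq1+(\e\vee\rho_x),\\
&\frac{2(j_1x/2)^\mu J_\mu(j_1x)}{\Gamma(\mu)J_{\mu+1}(j_1)^2}e^{-j_1^2t/2}\,\Theta\big(\tau,\tfrac12r_x^2,\tfrac18\nu^{2/3}\big),&&\nu t\geq1+(\e\vee\rho_x).
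\end{align*}
\end{cor}
\begin{proof}
Take $y=0$ in Theorem \ref{thm:main} and use \eqref{eq:q}.
\end{proof}

\begin{rem*}
For a fixed index and $t\to0$, the formulae of \cite[Section 4]{S} have error terms smaller than $\sqrt t$ in parts of their ranges. The gain in Corollaries \ref{cor:q1} and \ref{cor:q0} is that they hold for all starting points with absolute constants, and for all times when the index is large.
\end{rem*}

\end{document}
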